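\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\pr}{\mathbf P}
\newcommand{\jj}{\mathcal J}
\newcommand{\TT}{\mathcal T}
\newcommand{\GG}{\mathcal G}
\newcommand{\BB}{\mathcal B}
\newcommand{\rr}{\mathcal R_\mu}
\newcommand{\nm}[1]{\|#1\|_\mu}
\newcommand{\wk}[1]{[#1]}
\newcommand{\st}[1]{[\![#1]\!]}
\newcommand{\stT}{\sup_{0\le t\le T}}
\newcommand{\bl}{\bar\lambda}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\par\nopagebreak\smallskip}

\begin{document}

\title{Optimal rates in the central limit approximation for Markov population
processes with countably many types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Models of metapopulations and of parasitic disease lead to density dependent
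Markov processes with countably many types. Barbour \& Luczak coupled the
normalized fluctuations of such a process to a Gaussian process, with error
$O(N^{-b})$ in a weighted $\ell_1$ norm, for certain $b<1/4$. We find the best
possible exponent under their assumptions, over the whole range of moments in
which the Gaussian limit is guaranteed to have finite norm. It is always less
than $1/4$. If the transition rates are also twice differentiable, we obtain a
larger exponent, best possible under our assumptions, which tends to $1/2$ as
the order of the moments grows. With exponential moments, the error is
$N^{-1/2}$ times a power of $\log N$. The rates may vanish, and nothing is
assumed about their square roots.
\end{abstract}

\section{Introduction}\label{intro}

Many population models classify their units by a count that has no natural
ceiling. In the metapopulation model of Arrigoni (2003), for instance, $N$
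patches are classified by the number of their inhabitants. An individual in a
patch of size $i$ gives birth at rate $b_i$, dies or is lost at rate $d_i$, and
moves to a uniformly chosen patch at rate $g$. Each patch is emptied at rate
$g'$. If $X^i=Nx^i$ is the number of patches of size $i$, the transitions
$X\to X+J$ are
\[
\begin{array}{lll}
 J=e^{(i+1)}-e^{(i)} &\text{at rate } Nib_ix^i, & i\ge1;\\
 J=e^{(i-1)}-e^{(i)} &\text{at rate } Nid_ix^i, & i\ge1;\\
 J=e^{(0)}-e^{(i)} &\text{at rate } Ng'x^i, & i\ge1;\\
 J=e^{(k+1)}-e^{(k)}+e^{(i-1)}-e^{(i)} &\text{at rate } Ngix^ix^k, & i\ge1,\ k\ge0.
\end{array}
\]
For large $N$, the proportions $x^i$ follow a deterministic path, with Gaussian
fluctuations of order $N^{-1/2}$ about it. Our subject is the accuracy of this
description.

With finitely many types, the limit theorems are due to Kurtz (1970, 1971).
Using the construction of Koml\'os, Major \& Tusn\'ady (1975) [KMT], Kurtz (1978)
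coupled the normalized fluctuations to their Gaussian limit with error
$O(N^{-1/2}\log N)$; see also Ethier \& Kurtz (1986, Chapter~11). Prodhomme (2020)
extended this to long time intervals, for smooth rates with Lipschitz square
roots. With countably many types, laws of large numbers were proved by Eibeck \&
Wagner (2003) and by Barbour \& Luczak (2008, 2012a), and Luczak \& Norris (2005)
gave strong approximations for the supermarket model. The general central limit
approximation is that of Barbour \& Luczak (2012b), and we know of no later
improvement of it. We refer to their two papers of 2012 as [BL] and [CL], in that order.

We work in their setting. The process $X^N$ is a non-explosive Markov process on
the set $\mathcal X_+$ of finitely supported elements of
$\mathbb Z_+^{\mathbb Z_+}$, with transitions
\[
   X\to X+J\quad\text{at rate}\quad N\alpha_J(N^{-1}X),\qquad J\in\jj .
\]
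The jumps are non-zero, with $\sum_j|J^j|\le J_*$ and $J^j\ge-1$, and
$\alpha_J(\xi)=0$ whenever $\xi^j=0$ and $J^j<0$. The drift is written as
\begin{equation}\label{drift}
   \sum_{J\in\jj}J\alpha_J(\xi)=A\xi+F(\xi),
\end{equation}
where the matrix $A$ generates a semigroup $R$, and $F$ is Lipschitz in a norm
$\nm\xi:=\sum_j\mu(j)|\xi^j|$. Then $x^N:=N^{-1}X^N$ is close to the solution of
\begin{equation}\label{x-eqn}
   x_t=R(t)x_0+\int_0^tR(t-s)F(x_s)\,ds,
\end{equation}
and $U^N:=N^{1/2}(x^N-x)$ is close to the Gaussian process $Y$ with drift matrix
$A+DF(x_t)$ and infinitesimal covariance $\sum_JJJ^T\alpha_J(x_t)$.

The error depends on the order $r_0$ of a moment of the transition rates, and on
five growth exponents: $\beta_1$ for the number of types, $\beta_2$ for the
number of transitions, $\beta_3$ for $\mu$, $\beta_4$ for the diagonal of $A$, and
$\beta_5$ for the Lipschitz constants of the rates. Theorem~6.1 of [CL] requires
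$r_0>4(\beta_2+\beta_3+\beta_4)+2\beta_5$, and gives couplings with
$\stT\nm{U^N_t-Y_t}=O(N^{-b})$ for exponents
$b<\frac14-(\beta_2+\beta_3+\beta_4+\beta_5/2)/r_0$.

Our main result, Theorem~\ref{main}, needs only $r_0>\beta_1+2\beta_3$, without
which $\nm{Y_t}$ can be infinite. It gives
\begin{equation}\label{result}
   \stT\nm{U^N_t-Y_t}=O\bigl(N^{-b}(\log N)^{c_0}\bigr)
\end{equation}
with high probability, where $c_0$ is an absolute constant. Under the remaining
assumptions of [CL] we can take $b=b^*$. If the rates also have second
derivatives, and the initial values of $x^N$ and $x$ are matched, we can take
$b=b^{**}$. Here
\begin{equation}\label{exponents}
   b^*:=\frac{r_0-\beta_1-2\beta_3}{4(r_0+\beta_2+\beta_5)},\qquad
   b^{**}:=\frac{r_0-\beta_1-2\beta_3}{2\{r_0+2(\beta_2+\beta_3+\beta_5)\}} .
\end{equation}
Neither exponent involves $\beta_4$, and Theorem~\ref{lower} shows that neither
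can be increased, whatever the coupling. In particular, the rate of Kurtz (1978)
is false under the assumptions of [CL] alone. For smooth rates with exponential
moments, we recover that rate up to a power of $\log N$. This applies to
Arrigoni's model, for which [CL] gives $O(N^{-1/4+\varepsilon})$.

\subsection*{Basic approach}

As in [CL], the problem is to replace the martingale that drives $X^N$ by a
Gaussian one. The obstacle is that the jump intensities $N\alpha_J(x^N_t)$ differ
from $N\alpha_J(x_t)$ by about $N^{1/2}$. Ignoring the difference costs $N^{1/4}$
jumps, and this is the source of the exponent $1/4$.

To do better, we build the noise in $O(\log N)$ layers of geometrically
decreasing intensity. Each layer is a Poisson process, given those before it, and
corrects the intensities for the fluctuations that they have caused. We couple
the layers one at a time to conditionally Gaussian layers. Their sum is a
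Brownian integral with a random variance, which can be made deterministic at
little cost if the square roots of the rates fluctuate little. We show that this
is automatic for smooth rates: because a rate cannot become negative, its
variance is at most a multiple of its mean.

Section~\ref{assumptions} gives the assumptions, and Section~\ref{conv} the basic
martingale estimates. A single layer is treated in Section~\ref{kmt}, the
variance inequality in Section~\ref{variance}, and the full coupling in
Section~\ref{layers}. The main theorem is in Section~\ref{final}, and the lower
bounds are in Section~\ref{sharp}.

\section{Assumptions and preliminaries}\label{assumptions}

Fix $T>0$. Let $\rr$ be the space of real sequences with $\nm\xi<\infty$, and
$\rr^+$ its non-negative cone, on which the $\alpha_J$ are defined and
non-negative. One constant $C_0\ge1$ serves for all the assumptions. Our bounds
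depend only on $T$, $J_*$ and the constants of this section, so that $x_0$ may
vary with $N$. We use $C$ for any constant of this kind, and take $N$ to be large.

\head{Size assumptions}
Each type has a size $\nu(j)\ge1$. Put $\nu(J):=\max\{\nu(j):J^j\ne0\}$,
$\TT_M:=\{j:\nu(j)\le M\}$ and $\jj_M:=\{J:\nu(J)\le M\}$. We assume that, for all $M\ge1$,
\begin{equation}\label{size}
  |\TT_M|\le C_0M^{\beta_1},\qquad |\jj_M|\le C_0M^{\beta_2},\qquad
  1\le\mu(j)\le\nu(j)^{\beta_3},
\end{equation}
where $0<\beta_1\le\beta_2$. All the $\beta_i$ are non-negative, and throughout
$r_0>\beta_1+2\beta_3$.

\head{Semigroup assumptions}
For some $w\ge0$ and $\bar r\ge r_0$, we assume that
\begin{gather}
  A_{ij}\ge0\ \ (i\ne j),\qquad |A_{jj}|\le C_0\nu(j)^{\beta_4},\qquad A^T\mu\le w\mu,
  \label{A1}\\
  A^T\nu^{\bar r}\le w\nu^{\bar r}. \label{A2}
\end{gather}
The semigroup $R$ is the minimal one, the increasing limit of the semigroups
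generated by the restrictions of $A$ to $\TT_n$. It is strongly continuous on
$\rr$, with $\nm{R(t)\xi}\le e^{wt}\nm\xi$ [BL, Theorem~3.1]. The same is true
for any other weight $\omega\ge1$ with $A^T\omega\le w\omega$.

\head{Smoothness assumptions}
Let $x\colon[0,T]\to\rr^+$ be a continuous solution of \eqref{x-eqn}. For some
$\delta>0$, let $\BB$ be the set of $\xi\in\rr^+$ within $\delta$ of this path.
We assume that \eqref{drift} holds, with each component absolutely convergent,
for finitely supported $\xi\in\BB$. For $\xi,\xi'\in\BB$, we assume that
\begin{equation}\label{lip}
  \nm{F(\xi)-F(\xi')}\le C_0\nm{\xi-\xi'},\qquad
  |\alpha_J(\xi)-\alpha_J(\xi')|\le C_0\nu(J)^{\beta_5}\nm{\xi-\xi'}.
\end{equation}
We also assume that there are operators $F'_t$ of norm at most $C_0$, continuous
in $t$, with
\begin{equation}\label{F2}
  \nm{F(\xi)-F(x_t)-F'_t(\xi-x_t)}\le C_0\nm{\xi-x_t}^2
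  \qquad\text{if }\nm{\xi-x_t}\le\delta .
\end{equation}
These conditions all follow from those of [CL].

The next one is additional, and is used only where it is named. We say that the
rates are \emph{smooth} if there are linear functionals $\alpha'_{J,t}$ of norm at
most $C_0\nu(J)^{\beta_5}$, continuous in $t$, such that, for $\xi\in\rr^+$ with
$\nm{\xi-x_t}\le\delta$,
\begin{equation}\label{smooth}
  |\alpha_J(\xi)-\alpha_J(x_t)-\alpha'_{J,t}(\xi-x_t)|
   \le C_0\nu(J)^{\beta_2+2\beta_3+2\beta_5}\nm{\xi-x_t}^2 .
\end{equation}

\head{Transition rate assumptions}
With $\Theta(\xi):=\sum_J\alpha_J(\xi)\nu(J)^{r_0}$, we assume that
\begin{equation}\label{flux}
  \stT\Theta(x_t)\le C_0,\qquad
  \pr\Bigl[\stT\Theta(x^N_t)>C_0\Bigr]\le C_0/N,
\end{equation}
and that $X_0^N$ is deterministic, with $\nm{U^N_0}\le C_0\sqrt{\log N}$. The
following optional condition improves the bound on the exceptional probability:
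\begin{equation}\label{nobig}
  \pr[X^N\text{ makes a jump $J$ with }\nu(J)^{r_0}>C_0N\text{ by time }T]\le C_0/N .
\end{equation}

\head{Preliminary conclusions}
Conditions \eqref{A2} and \eqref{flux} are not among the hypotheses of [CL], but
they follow from them. Write $S_r(\xi):=\sum_j\nu(j)^r\xi^j$. In [CL], the
identity \eqref{drift} holds for all finitely supported $\xi\ge0$, and $F$ is
Lipschitz on bounded sets. There are $r_1,p(r_1),b\ge1$ such that, for
$\xi\in\bigcup_NN^{-1}\mathcal X_+$,
\begin{equation}\label{CLmom}
  \Theta(\xi)\le C\{1+S_{r_1}(\xi)\}^b,\qquad
  \sum_J\alpha_J(\xi)J^T\nu^{r_1}\le C\{1+(1+S_0(\xi))S_{r_1}(\xi)\}.
\end{equation}
The moments $S_{r_1}$ and $S_{p(r_1)}$ of $x_0^N$ and $x_0$ are assumed bounded.
For any initial states with these two moments bounded, the moment assumptions of
[CL] give
\begin{equation}\label{CLap}
  \pr\Bigl[\stT S_{r_1}(x^N_t)>C_1\Bigr]\le C_2/N
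\end{equation}
for suitable $C_1$ and $C_2$ [BL, Lemma~2.3 and Theorem~2.4].

\begin{lemma}\label{compare}
Assume \eqref{size}, \eqref{A1}, \eqref{lip}, \eqref{F2} and the properties just
listed. Then \eqref{flux} holds, and so does \eqref{nobig} if $r_1\ge r_0$.
Condition \eqref{A2} holds after a bounded operator has been moved from $A$ to
$F$, which changes neither $x$ nor $Y$.
\end{lemma}

\begin{proof}
Take $\bar r:=\max(r_0,r_1)$. For each $i$, put
$h:=1/\lceil\nu(i)^{\bar r}\rceil$ and $v:=h^{-1}\sum_JJ\alpha_J(he^{(i)})$. Then
$v^j\ge0$ for $j\ne i$, and $v^T\nu^{\bar r}\le C\nu(i)^{\bar r}$ by
\eqref{CLmom}. Also $v=Ae^{(i)}+h^{-1}F(0)+z$, where $\nm z\le C\mu(i)$ and
$F(0)=\sum_JJ\alpha_J(0)\ge0$. Hence $v^j\ge A_{ji}-|z^j|$ for all $j$.

Set $A^\circ_{ii}:=A_{ii}$, and $A^\circ_{ji}:=\min(A_{ji},v^j)$ for $j\ne i$.
Then $0\le A_{ji}-A^\circ_{ji}\le|z^j|$, so $A-A^\circ$ is bounded on $\rr$, and
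\[
  \sum_jA^\circ_{ji}\nu(j)^{\bar r}\le v^T\nu^{\bar r}+|z^i|\nu(i)^{\bar r}
  \le C\nu(i)^{\bar r}.
\]
Thus $A^\circ$ satisfies \eqref{A1} and \eqref{A2}. By Duhamel's formula, moving
$A-A^\circ$ into $F$ does not alter the solutions of \eqref{x-eqn} or of its
linearization.

The second part of \eqref{flux} follows from \eqref{CLmom} and \eqref{CLap}. A
type changed by a jump is occupied just before or just after it, so
\eqref{CLap} gives \eqref{nobig} when $r_1\ge r_0$. For the first part of
\eqref{flux}, start $X^n$ at $\lfloor nx_0\rfloor$. Lemma~\ref{LLN} below does
not use the bound on $\Theta(x_t)$. With the parameters used for $\zeta=\zeta_1$
in Section~\ref{final}, it shows that $x^n\to x$ in probability as $n\to\infty$.
Now apply Fatou's lemma.
\end{proof}

\head{The driving noise}
Put $\lambda_J(t):=N\alpha_J(x^N_{t-})$ and $\bl_J(t):=N\alpha_J(x_t)$. Let
$m_J(t)$ be the number of $J$-jumps up to time $t$, less $\int_0^t\lambda_J$. Let
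the $W_J$ be independent continuous Gaussian martingales with variances
$\int_0^t\bl_J$. Define $\Phi$ by
$\Phi(t,s)=R(t-s)+\int_s^tR(t-u)F'_u\Phi(u,s)\,du$; these operators are uniformly
bounded on $\rr$. For a family $D=(D_J)$ of real processes, write
\[
  \widetilde D_t:=\sum_J\int_0^tR(t-s)J\,dD_J(s),\qquad
  \widehat D_t:=\sum_J\int_0^t\Phi(t,s)J\,dD_J(s),
\]
so that
\begin{equation}\label{hat}
  \widehat D_t=\widetilde D_t+\int_0^t\Phi(t,s)F'_s\widetilde D_s\,ds .
\end{equation}
For finite families, integration by parts and \eqref{hat} define these processes
path by path, as non-anticipating functionals of $D$. The Gaussian process of
[CL] is
\begin{equation}\label{Y}
  Y_t:=\Phi(t,0)Y_0+N^{-1/2}\widehat W_t .
\end{equation}
As long as $\nm{x^N_s-x_s}\le\delta$ for $s<t$, we have from [BL, Section~4] that
\begin{equation}\label{mild}
  x^N_t=R(t)x^N_0+\int_0^tR(t-s)F(x^N_s)\,ds+N^{-1}\widetilde m_t .
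\end{equation}
Subtracting \eqref{x-eqn} and using \eqref{F2} gives
\begin{equation}\label{lin}
  N^{1/2}U^N_t=N^{1/2}\Phi(t,0)U^N_0+\widehat m_t+\int_0^t\Phi(t,s)\eta_s\,ds,
  \qquad \nm{\eta_s}\le C_0\nm{U^N_s}^2 .
\end{equation}

\section{Controlling the stochastic convolutions}\label{conv}

Put $L:=\log N$ and $p:=4L$, and let $\|\cdot\|_p$ be the $L^p$ norm of a random
variable. We write $a\lesssim b$ if $a\le CL^{c_0}b$ for an absolute constant $c_0$.

The argument has two parameters, a size cut-off $M\ge1$ and a tolerance $\kappa$
for errors in the intensities. Define
\[
  c:=M^{\beta_5},\quad \gamma:=M^{\beta_2+2\beta_3+\beta_5},\quad
  V:=\kappa M^{\beta_2+\beta_5},\quad \Delta:=\sqrt{\kappa\gamma}=M^{\beta_3}V^{1/2},
  \quad M':=MV^{1/r_0}.
\]
We require that $\kappa\ge\gamma$ and $VM^{r_0}\le N$. Then
\begin{equation}\label{pars}
  \gamma\le\Delta\le\kappa,\qquad (M')^{\beta_3}\le\Delta,\qquad
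  (M')^{\beta_3+\beta_1/2}\le M^{\beta_1/2}\Delta\le N^{1/2},\qquad M'\le N^{1/r_0}.
\end{equation}
Let $\GG$ be a set of states on which
\begin{equation}\label{good}
  \Theta(\xi)\le C_0\qquad\text{and}\qquad
  N\sum_{J\notin\jj_M}\alpha_J(\xi)\nu(J)^{r_0}\le C_0VM^{r_0}.
\end{equation}
Let $\pi$ be the probability that, by time $T$, the process $x^N$ leaves $\GG$ or
makes a jump with $\nu(J)^{\beta_3}>C_0\Delta$.

To exploit cancellation, we pass to a Hilbert norm. Put $\varepsilon:=1/L$ and
$\omega:=\mu^{1-\vartheta}\nu^{\bar r\vartheta}$, where $\vartheta\in(0,1)$ solves
$(\bar r-\beta_3)\vartheta=(\beta_1+\varepsilon)/2$. Then
\[
  \mu\,\nu^{(\beta_1+\varepsilon)/2}\le\omega\le\nu^{\beta_3+(\beta_1+\varepsilon)/2}.
\]
By \eqref{A1}, \eqref{A2} and the inequality of arithmetic and geometric means,
$A^T\omega\le w\omega$. Define $\|\xi\|_H^2:=\sum_j(\omega(j)\xi^j)^2$. Since
$\sum_j\nu(j)^{-\beta_1-\varepsilon}\le CL$, we have
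\begin{equation}\label{H}
  \nm\xi\le CL^{1/2}\|\xi\|_H,\qquad
  \|R(t)J\|_H\le\sum_j\omega(j)|(R(t)J)^j|\le C\nu(J)^{\beta_3+(\beta_1+\varepsilon)/2}.
\end{equation}
Note that $\nu(J)^\varepsilon\le C$ for $J\in\jj_{M'}$.

We measure a family $D$ in a weak and in a strong sense:
\[
  \wk D:=\stT\,\sup_\ell\|\ell(\widehat D_t)\|_p,\qquad
  \st D:=\stT\bigl\|\,\nm{\widetilde D_t}\bigr\|_p ,
\]
where $\ell$ runs over the linear functionals on $\rr$ of norm at most $C_0$. By
\eqref{hat}, $\wk D\le C\st D$.

We use the Burkholder--Rosenthal inequality (Pinelis 1994, Theorem~4.1, which
passes to continuous time by discretization). If $Z$ is a martingale in a Hilbert
space, with $Z_0=0$, predictable quadratic variation $\langle Z\rangle$ and jumps
of norm at most $z$, then
\begin{equation}\label{BR}
  \bigl\|\,|Z_t|\,\bigr\|_q\le Cq\bigl\{\|\langle Z\rangle_t^{1/2}\|_q+z\bigr\},\qquad q\ge2 .
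\end{equation}

\begin{lemma}\label{mart}
Let the $D_J$ be orthogonal martingales with $d\langle D_J\rangle=\delta_J\,dt$.
Suppose that they jump one at a time, by at most $1$, and that $D_J$ is continuous
for $J\notin\jj_{M'}$.

{\rm(a)} If $\sum_J\delta_J\nu(J)^{r_0}\le CN$, then $\st D\lesssim N^{1/2}$.

{\rm(b)} If $\|\delta_J(t)\|_p\le cy$ for all $J\in\jj_M$ and all $t$, and
$\sum_{J\notin\jj_M}\delta_J\nu(J)^{r_0}\le CVM^{r_0}$, then
\[
  \wk D\lesssim\sqrt{\gamma(y+\kappa)},\qquad
  \st D\lesssim M^{\beta_1/2}\sqrt{\gamma(y+\kappa)} .
\]
The same holds with $2p$ in place of $p$.
\end{lemma}

\begin{proof}
Fix $t$, and apply \eqref{BR} to the martingale
$s\mapsto\sum_J\int_0^s\ell\Phi(t,u)J\,dD_J(u)$. Its integrands are at most
$C\nu(J)^{\beta_3}$, so its jumps are at most $C\Delta$. In case (b), its
predictable quadratic variation has $L^p$ norm at most
\[
  C\{|\jj_M|M^{2\beta_3}cy+VM^{2\beta_3}\}\le C\gamma(y+\kappa).
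\]
This bounds $\wk D$. For $\st D$, apply \eqref{BR} in $H$ to
$s\mapsto\sum_J\int_0^sR(t-u)J\,dD_J(u)$. By \eqref{H} and \eqref{pars}, its jumps
are at most $CM^{\beta_1/2}\Delta$. Because $2\beta_3+\beta_1+\varepsilon\le r_0$,
its predictable quadratic variation has $L^p$ norm at most $CN$ in case (a), and
at most $CM^{\beta_1}\gamma(y+\kappa)$ in case (b).
\end{proof}

\begin{lemma}\label{gauss}
The process $\widetilde W$ has a continuous version in $\rr$. For
$0\le s<s+h\le T$,
\[
  \Bigl\|\sup_{s\le t\le s+h}\nm{\widetilde W_t-R(t-s)\widetilde W_s}\Bigr\|_p
  \lesssim\sqrt{Nh}.
\]
\end{lemma}

\begin{proof}
We use the factorization of Da Prato, Kwapie\'n \& Zabczyk (1987). Put
$Z_u:=\sum_J\int_s^u(u-v)^{-1/4}R(u-v)J\,dW_J(v)$. By \eqref{H} and \eqref{flux},
this is a Gaussian element of $H$ with $\mathbf E\|Z_u\|_H^2\le CNh^{1/2}$, so
$\|\,\nm{Z_u}\|_p\lesssim N^{1/2}h^{1/4}$. By the stochastic Fubini theorem,
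$\widetilde W_t-R(t-s)\widetilde W_s$ is a constant multiple of
$\int_s^t(t-u)^{-3/4}R(t-u)Z_u\,du$. For $p\ge8$, H\"older's inequality shows that
this integral is continuous in $t$, with norm at most
$Ch^{1/4-1/p}(\int_s^{s+h}\nm{Z_u}^p\,du)^{1/p}$.
\end{proof}

Let $\tau_0$ be the first time at which one of the following happens: $x^N$ leaves
$\GG$; it makes a jump with $\nu(J)^{\beta_3}>C_0\Delta$; its number of jumps
outside $\jj_{M'}$ exceeds $L$; or $\nm{x^N_t-x_t}>\delta$. Write $m=m'+m''$,
where $m'$ consists of the components with $J\in\jj_{M'}$.

Before $\tau_0$, \eqref{good} gives $\sum_{J\notin\jj_{M'}}\lambda_J\le C_0$ and
$\sum_{J\notin\jj_{M'}}\lambda_J\nu(J)^{\beta_3}\le C_0\Delta$. So the third cause
of stopping has probability $O(1/N)$, and
\begin{equation}\label{big}
  \nm{\widetilde m''_t}+\nm{\widehat m''_t}\le CL\Delta,\qquad t<\tau_0 .
\end{equation}

To take suprema over $t$, we use the grid $t_i:=iT/N^3$. Before $\tau_0$, the
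total jump rate is at most $C_0N$, and $\sum_J\lambda_J\nm J\le CN$. Except with
probability $O(1/N)$, no grid interval contains two jumps up to time $\tau_0$.
Together with Lemma~\ref{gauss} and Markov's inequality, this shows that, except
with probability $O(1/N)$,
\begin{equation}\label{grid}
  \nm{\widetilde m'_t-R(t-t_i)\widetilde m'_{t_i}}\le C\Delta,\qquad
  \nm{\widetilde W_t-R(t-t_i)\widetilde W_{t_i}}\le1
\end{equation}
for all $i$ and all $t_i\le t\le t_{i+1}\wedge\tau_0$. Since $e^{-p}=N^{-4}$, any
family $D$ also satisfies
\begin{equation}\label{markov}
  \pr\bigl[\max_i\nm{\widetilde D_{t_i}}>e\st D\bigr]=O(1/N).
\end{equation}

\begin{lemma}\label{LLN}
If $\nm{x_0^N-x_0}$ is small enough, then, except with probability $\pi+O(1/N)$,
we have $\tau_0>T$ and $\stT\nm{U^N_t}\lesssim1+\nm{U^N_0}$.
\end{lemma}

\begin{proof}
Exclude the first three causes of stopping, so that \eqref{big} also holds at
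$\tau_0$. Apply Lemma~\ref{mart}(a) to $m'$ stopped at $\tau_0$, and use
\eqref{markov} and the first part of \eqref{grid}. Except with probability
$O(1/N)$, this gives $\nm{\widetilde m_t}\lesssim N^{1/2}$ for
$t\le\tau_0\wedge T$. Equations \eqref{mild} and \eqref{x-eqn}, with Gronwall's
inequality, give the stated bound on this interval. That bound rules out the
fourth cause of stopping.
\end{proof}

Let $\tau$ be the smaller of $\tau_0$ and the first time that
$\nm{U^N_t}>L^{c_1}$. For a large enough absolute constant $c_1$, we then have
\begin{equation}\label{tau}
  \pr[\tau\le T]\le\pi+O(1/N).
\end{equation}

\section{Discrete to diffusion, with fixed intensities}\label{kmt}

Integrating the KMT error by parts against $R$ costs a factor $|A_{jj}|$. We avoid
this by using quadratic variation in place of total variation. For a function $f$
from an interval to a Hilbert space, put
\[
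  v(f):=\sup_u|f(u)|+\sup_{u_0<\dots<u_n}\Bigl(\sum_i|f(u_i)-f(u_{i-1})|^2\Bigr)^{1/2}.
\]
This is a norm, and monotone changes of variable do not increase it.

\begin{lemma}\label{var2}
For $i\in\TT_M$, the function $u\mapsto R(u)e^{(i)}$ from $[0,T]$ to $H$ has
$v\lesssim M^{\beta_3+\beta_1/2}$.
\end{lemma}

\begin{proof}
The matrix $Q_{jk}:=A_{kj}\omega(k)/\omega(j)-(w+1)\delta_{jk}$ has non-negative
off-diagonal entries, and row sums at most $-1$. Its minimal transition function
is $P_{jk}(u)=e^{-(w+1)u}R_{kj}(u)\omega(k)/\omega(j)$. It is therefore enough to
show that the row $P_i(\cdot)$ has $v(P_i)\le CL$ in $\ell_2$. We first prove that
\begin{equation}\label{besov}
  \int_0^\infty|P_i(u+h)-P_i(u)|^2\,du\le2h .
\end{equation}

By truncation and Fatou's lemma, we may take $Q$ to be finite. Put
$a(j,k):=\int_0^\infty\langle P_j'(u),P_k(u)\rangle\,du$, so that $a(j,j)=-1/2$.
Integrating the derivative of $\langle P'_j,P_k\rangle$ gives
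$\sum_lQ_{jl}a(l,k)+\sum_lQ_{kl}a(j,l)=-Q_{jk}$. For $j\ne k$, this reads
\[
  (|Q_{jj}|+|Q_{kk}|)\,a(j,k)
  =\sum_{l\ne j,k}\{Q_{jl}a(l,k)+Q_{kl}a(j,l)\}+\tfrac12(Q_{jk}-Q_{kj}).
\]
If $a^*:=\max|a|$ exceeded $1/2$, the right hand side would have modulus at most
$(|Q_{jj}|+|Q_{kk}|-2)a^*$, which is impossible at a maximizing pair. So
$|a|\le1/2$. The derivative in $h$ of the left hand side of \eqref{besov} is
\[
  2\sum_{j,k}P_{ij}(h)\{P_{ik}(h)-\delta_{ik}\}a(j,k)\le2,
\]
and \eqref{besov} follows.

Let $f_l$ be the step function obtained by averaging $P_i$ over each of the $2^l$
dyadic subintervals of $[0,T]$. On the two halves of such an interval $I$, the
function $f_{l+1}-f_l$ takes values $\pm a_I$. By Jensen's inequality and
\eqref{besov} with $h=|I|/2$, we have $\sum_I|a_I|^2\le1/2$. Hence
$v(f_{l+1}-f_l)\le C$.

Finally, $P_i$ has Lipschitz constant at most $2|Q_{ii}|\le CM^{\beta_4}$. So
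$P_i-f_l$ has supremum at most $CM^{\beta_4}2^{-l}$, and total variation at most
$CM^{\beta_4}$. Thus $v(P_i-f_l)\le C$ for some $l=O(L)$, and $v(P_i)\le CL$.
\end{proof}

The next proof expands the KMT error in Haar functions, as do Rio (1994) and Grama
\& Nussbaum (2002). A random rearrangement makes the terms orthogonal, so that we
need only the statement of the KMT theorem: a unit Poisson process $P$ and a
Brownian motion $B$ can be coupled so that, for $S\ge2$ and $y>0$,
\begin{equation}\label{KMT}
  \pr\Bigl[\sup_{u\le S}|P(u)-u-B(u)|>C\log S+y\Bigr]\le Ce^{-y/C}
\end{equation}
(Ethier \& Kurtz 1986, Chapter~7, Corollary~5.3).

\begin{lemma}\label{one}
Let $S\le N^C$ be a power of $2$. There is a coupling $(P,B)$ of a unit Poisson
process and a Brownian motion on $[0,S]$ with the following property. Let
$(P_J,B_J)$, $J\in\jj_M$, be independent copies, and let
$\Lambda_J(t)=\int_0^t\rho_J\le S$ for deterministic $\rho_J\ge0$. Then the family
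\[
  D_J(t):=P_J(\Lambda_J(t))-\Lambda_J(t)-B_J(\Lambda_J(t)),\qquad J\in\jj_M,
\]
satisfies $\st D\lesssim M^{\beta_2+\beta_3}\le\gamma$.
\end{lemma}

\begin{proof}
Start with a pair satisfying \eqref{KMT}. With probability $1/2$, exchange the two
halves of $[0,S]$ in the increments of both processes. Do the same, independently,
within each half of the result, and continue down to intervals of length $1$. The
marginal laws are unchanged. Write $\epsilon_J(I)$ for the increment of
$P_J(u)-u-B_J(u)$ over $I$. Let $E$ be the maximum of $|\epsilon_J(I)|$ over
$J\in\jj_M$ and over dyadic $I$ of length at least $1$. The exchanges do not alter
$E$, and $\|E\|_p\le CL$ by \eqref{KMT}, since $|\jj_M|^{1/p}\le C$.

Fix $t$. Then $\widetilde D_t=\sum_J\int_0^Sf_J\,d\epsilon_J$, where
$f_J(u):=R(t-\Lambda_J^{-1}(u))J$ for $u<\Lambda_J(t)$, and $f_J(u):=0$ otherwise.
By Lemma~\ref{var2},
\[
  \sum_{J\in\jj_M}v(f_J)^2\lesssim M^{\beta_2+2\beta_3+\beta_1}\le M^{2(\beta_2+\beta_3)} .
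\]
Write $f_{J,I}$ for the average of $f_J$ over $I$, and $I^\pm$ for the halves of
$I$. Let $f_J^\circ$ be $f_J$ less its averages over the unit intervals. Then
\[
  \int_0^Sf_J\,d\epsilon_J=f_{J,[0,S]}\,\epsilon_J([0,S])
  +\frac12\sum_{|I|\ge2}(f_{J,I^-}-f_{J,I^+})\{\epsilon_J(I^-)-\epsilon_J(I^+)\}
  +\int_0^Sf^\circ_J\,d\epsilon_J .
\]

The first terms, summed over $J$, have $\mu$-norm at most $CM^{\beta_2+\beta_3}E$.

For the second terms, fix one of the $O(L)$ lengths $|I|$, and condition on the
original processes and on all coarser exchanges. The differences
$\epsilon_J(I^-)-\epsilon_J(I^+)$ then have fixed moduli, at most $2E$, and
independent symmetric signs. Moreover,
$\sum_I\|f_{J,I^-}-f_{J,I^+}\|_H^2\le v(f_J)^2$. By \eqref{BR}, the sum over $J$
and $I$ has $H$-norm at most $CpL(\sum_Jv(f_J)^2)^{1/2}$ in $L^p$.

For the last terms, $\int_0^S\|f_J^\circ\|_H^2\le v(f_J)^2$. Applying \eqref{BR}
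separately to their Poisson and Brownian parts gives the bound
$Cp(\sum_Jv(f_J)^2)^{1/2}$. The lemma now follows from \eqref{H}.
\end{proof}

\section{The variance of a transition rate}\label{variance}

In this section the rates are smooth. For $J\in\jj_M$, put
$\ell_{J,t}:=\alpha'_{J,t}/c$, a functional of norm at most $C_0$. Then
\eqref{smooth} gives
\begin{equation}\label{taylor}
  |\alpha_J(\xi)-\alpha_J(x_t)-c\,\ell_{J,t}(\xi-x_t)|\le C_0c\gamma\nm{\xi-x_t}^2 .
\end{equation}
Let $W^M$ be the family $(W_J,\ J\in\jj_M)$. The variance of
$\ell_{J,t}(\widehat W^M_t)$ is $N\sigma_{J,t}^2$, where
\[
  \sigma^2_{J,t}:=\int_0^t\sum_{K\in\jj_M}\{\ell_{J,t}\Phi(t,s)K\}^2\alpha_K(x_s)\,ds\le C .
\]

A smooth non-negative function on the whole space satisfies $|f'|^2\le Cf$ locally
(Glaeser 1963). This fails for a rate such as $\xi^j$, which is non-negative only
on the cone. The next lemma shows that it remains true in the directions in which
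the noise can move the process.

\begin{lemma}\label{poisson}
For all $J\in\jj_M$ and $t\le T$, we have $\sigma^2_{J,t}\le C\gamma\,\alpha_J(x_t)/c$.
\end{lemma}

\begin{proof}
Write $q_{J,t}:=\alpha_J(x_t)/c$. For $\iota>0$, put
$\Gamma:=\sup_{J,t}\sigma_{J,t}^2/(q_{J,t}+\iota)<\infty$. We show that
$\Gamma\le C\gamma$, uniformly in $\iota$. Suppose that $\Gamma>0$, and choose
$(J,t)$ so that $\sigma:=\sigma_{J,t}$ and $q:=q_{J,t}$ satisfy
$\sigma^2\ge\Gamma(q+\iota)/2$.

We perturb the rates so as to decrease $\alpha_J$ at time $t$. Let
$0<\theta\le\theta_0/\gamma$, where $\theta_0$ is a small constant. For $s\le t$
and $K\in\jj_M$, put
\[
  u_K(s):=-\theta\,\ell_{J,t}\Phi(t,s)K,\qquad
  z_s:=\int_0^s\Phi(s,r)\sum_{K\in\jj_M}u_K(r)\alpha_K(x_r)K\,dr ,
\]
and put $u_K:=0$ for other $K$. Then $|u_K|\le C\theta M^{\beta_3}\le1$. By the
Cauchy--Schwarz inequality and \eqref{flux},
\begin{equation}\label{z}
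  \ell_{J,t}(z_t)=-\theta\sigma^2,\qquad \nm{z_s}\le C\theta\sigma\le\delta/2,\qquad
  |\ell_{K,s}(z_s)|\le\theta\sigma\sqrt{\Gamma(q_{K,s}+\iota)} .
\end{equation}
The path $y:=x+z$ satisfies $y_s=R(s)x_0+\int_0^sR(s-r)f_r\,dr$, with
\[
  f_s:=F(x_s)+F'_sz_s+\sum_Ku_K(s)\alpha_K(x_s)K .
\]
Write $y=y^+-y^-$ for its positive and negative parts. Since $x\ge0$, we have
$\nm{y^+-x}\le\nm z$.

We claim that $y$ is almost non-negative, in the sense that
\begin{equation}\label{neg}
  \nm{y^-_s}\le C\int_0^s\nm{f_r-F_r^u(y_r^+)}\,dr,\qquad
  F^u_r(\xi):=F(\xi)+\sum_Ku_K(r)\alpha_K(\xi)K .
\end{equation}
To see this, let $\bar y$ solve $\bar y'=A\bar y+f$, $\bar y_0=x_0$, with everything
restricted to the finite set $\TT_n$. As $n\to\infty$, $\bar y\to y$ uniformly, by
Dini's theorem and dominated convergence. If $\bar y^j_s<0$, then
$\xi:=\bar y_s^+\in\BB$ has $\xi^j=0$, so that
\[
  (A\xi+F^u_s(\xi))^j=\sum_{K\in\jj}K^j(1+u_K(s))\alpha_K(\xi)\ge0 .
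\]
Hence, for almost all $s$,
\[
  \frac d{ds}(\bar y^-_s)^j\le(A\bar y^-_s)^j+|f^j_s-F^u_s(\bar y^+_s)^j| .
\]
This also holds for almost all $s$ with $\bar y^j_s\ge0$, since the left hand side
then vanishes and $(A\bar y_s^-)^j\ge0$. Multiply by $\mu(j)$, sum over $\TT_n$, and
use $A^T\mu\le w\mu$. Gronwall's inequality, followed by $n\to\infty$, gives
\eqref{neg}.

By \eqref{lip}, \eqref{F2} and \eqref{taylor}, the integrand in \eqref{neg} is at most
\[
  C\{\nm{y^-_r}+\nm{z_r}^2\}+CcM^{\beta_3}\sum_{K\in\jj_M}|u_K(r)|
  \bigl\{|\ell_{K,r}(z_r)|+\nm{y^-_r}+\gamma\nm{z_r}^2\bigr\}.
\]
Here $cM^{\beta_3}\sum_K|u_K|\le C\theta\gamma\le C$. By Cauchy--Schwarz again,
\[
  cM^{\beta_3}\int_0^t\sum_K|u_K(r)|\sqrt{q_{K,r}}\,dr
  \le M^{\beta_3}\theta\sigma\sqrt{cT|\jj_M|}\le C\theta\sigma\sqrt\gamma .
\]
Using \eqref{z}, the bound $\Gamma\iota\le2\sigma^2$ and Gronwall's inequality, we
obtain
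\[
  \nm{y^-_t}\le C\theta^2\sigma^2(\gamma+\sqrt{\Gamma\gamma}).
\]

Now $\alpha_J(y_t^+)\ge0$, so \eqref{taylor} and \eqref{z} give
\[
  0\le q-\theta\sigma^2+C\theta^2\sigma^2(\gamma+\sqrt{\Gamma\gamma}).
\]
Since $q\le2\sigma^2/\Gamma$, it follows that
$\theta\le2/\Gamma+C\theta^2(\gamma+\sqrt{\Gamma\gamma})$. If
$\Gamma\ge4\gamma/\theta_0$, we may take $\theta=4/\Gamma$, and find that
$1\le8C(\gamma/\Gamma+\sqrt{\gamma/\Gamma})$. In either case, $\Gamma\le C\gamma$.
\end{proof}

\section{Coupling in layers}\label{layers}

\begin{proposition}\label{couple}
Suppose that \eqref{good} holds with $\xi=x_t$ for all $t\le T$, and that either

{\rm(I)} $\kappa\ge N^{1/2}$; or

{\rm(II)} the rates are smooth, and $\nm{X^N_0-Nx_0}\le C_0\kappa$.

\noindent Then $X^N$ and $W$ can be constructed on one probability space, together
with a family $D$ that agrees with $m'-W$ on $[0,\tau]$ and satisfies
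$\st D\lesssim M^{\beta_1/2}\Delta$.
\end{proposition}

\begin{proof}
We treat case (II), and give the simplifications for case (I) at the end.

\smallskip\noindent{\it The layers.}
Let $n\ge1$ be the least integer with $2^n\kappa\ge C_0N$, so that $n=O(L)$. Put
$h_k:=2^{n-k}\kappa$, and let $\chi_k$ denote truncation to $[-h_k/2,h_k/2]$. For
$J\in\jj_M$, start from $a^0_J:=\bl_J$ and $\Sigma^0_J:=0$. For $k=1,\dots,n$, define
\begin{equation}\label{rec}
  \Sigma^k_J:=(a_J^{k-1}-ch_k)_+,\qquad \rho^k_J:=\Sigma^k_J-\Sigma_J^{k-1},\qquad
  a^k_J(t):=a^{k-1}_J(t)+c\,\chi_k\bigl(\ell_{J,t}(\widehat Z^k_{t-})\bigr).
\end{equation}
Here $Z^k=(Z^k_J,\ J\in\jj_M)$ consists, given $Z^1,\dots,Z^{k-1}$, of independent
compensated Poisson processes with intensities $\rho_J^k$. Thus $a^k_J$ predicts
$\lambda_J$ from the first $k$ layers, and $ch_k$ is a safety margin. The truncation
makes $a_J^{k-1}-ch_k$ non-decreasing in $k$, and
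\begin{equation}\label{rho}
  0\le\rho^k_J\le ch_{k-1}=2ch_k,\qquad 1\le k\le n .
\end{equation}

The Gaussian layers obey the same recursion, with $\check a^k$, $\check\Sigma^k$,
$\check\rho^k$ in place of $a^k$, $\Sigma^k$, $\rho^k$. In it, $Z^k$ is replaced by
$G^k_J:=\int_0^\cdot(\check\rho^k_J)^{1/2}\,dB^k_J$, where the $B_J^k$ are
independent Brownian motions. The bound \eqref{rho} holds for $\check\rho^k$ too.

By Lemma~\ref{mart}(b) and \eqref{rho},
$\|\ell_{J,t}(\widehat Z^k_t)\|_{2p}^2\lesssim\gamma h_k$. Since
$|y-\chi_k(y)|\le2y^2/h_k$, each truncation changes its argument by
$\lesssim\gamma$ in $L^p$. The same is true for the Gaussian layers. Writing
$Z:=\sum_kZ^k$ and $G:=\sum_kG^k$, we deduce that
\begin{equation}\label{pred}
  \bigl\|\Sigma^n_J(t)-(\bl_J(t)+c\,\ell_{J,t}(\widehat Z_t))_+\bigr\|_p\lesssim c\kappa,\qquad
  \bigl\|\check\Sigma^n_J(t)-(\bl_J(t)+c\,\ell_{J,t}(\widehat G_t))_+\bigr\|_p\lesssim c\kappa .
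\end{equation}

\smallskip\noindent{\it Step 1: from $m'$ to $Z$.}
Set $\Sigma^k_J:=\rho_J^k:=0$ for $J\notin\jj_M$ and $k\le n$, and
$\rho_J^{n+1}:=\infty$ for all $J$. Take independent unit Poisson random measures
$\Pi^k_J$ on $[0,T]\times\mathbb R_+$, for $1\le k\le n+1$. For $k\le n$, let $Z^k_J$
jump at the points $(t,u)$ of $\Pi_J^k$ with $u\le\rho^k_J(t)$. As $\rho^k$ depends
only on the earlier measures, this realizes \eqref{rec}.

Let $X^N$ jump by $J$ at time $t$ if, for some $k\le n+1$, the measure $\Pi^k_J$ has
a point $(t,u)$ with $u\le\rho^k_J(t)$ and $\Sigma_J^{k-1}(t)+u\le\lambda_J(t)$. The
total intensity of these jumps is $\lambda_J$, so $X^N$ has the right law.

Let $Z^*$ be $m'-Z$, stopped at $\tau$. Lemma~\ref{mart} applies to it, with
$\delta_J(t)=|\lambda_J(t)-\Sigma^n_J(t)|\mathbf 1\{t\le\tau\}$ for $J\in\jj_{M'}$.
For $J\in\jj_M$ and $t\le\tau$, it follows from \eqref{taylor}, \eqref{lin},
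\eqref{big} and the initial condition that
\begin{equation}\label{lam}
  \bigl|\lambda_J(t)-\bl_J(t)-c\,\ell_{J,t}(\widehat Z_{t-}+\widehat Z^*_{t-})\bigr|
  \lesssim c\kappa .
\end{equation}
Since $\lambda_J\ge0$, \eqref{pred} now gives
$\|\delta_J(t)\|_p\lesssim c(\kappa+\wk{Z^*})$. The other components are controlled
by \eqref{good}. Lemma~\ref{mart}(b) yields
$\wk{Z^*}\lesssim\sqrt{\gamma(\kappa+\wk{Z^*})}$. The intensities are bounded, so
$\wk{Z^*}$ is finite, and hence $\wk{Z^*}\lesssim\kappa$. The strong bound in
Lemma~\ref{mart}(b) then gives
\begin{equation}\label{s1}
  \st{Z^*}\lesssim M^{\beta_1/2}\Delta .
\end{equation}

\smallskip\noindent{\it Step 2: from $Z$ to $G$.}
We construct the two systems of layers together, on another probability space.
Suppose that the first $k-1$ layers of each have been constructed, so that $\rho^k$
and $\check\rho^k$ are known on $[0,T]$. Apply Lemma~\ref{one} conditionally, with
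intensities $\rho^k$ and fresh copies of $(P,B)$. This gives $Z^k$, and a Gaussian
family that can be written as $\bar G^k_J=\int_0^\cdot(\rho^k_J)^{1/2}\,dB^k_J$,
with $\st{Z^k-\bar G^k}\lesssim\gamma$. Given all the earlier layers, the $B^k_J$
are independent Brownian motions; extra randomness is used where $\rho_J^k=0$. Use
these $B^k_J$ to define $G^k$. Each system then has the right law.

Put $E:=\sum_k\wk{Z^k-G^k}<\infty$. The maps $\chi_k$ and $(\cdot)_+$ are
contractions, so \eqref{rec} gives $\|\rho^k_J(t)-\check\rho^k_J(t)\|_p\le2cE$. The
family $\bar G^k-G^k$ is a martingale in the filtration generated by $B^k$ and the
entire paths of the earlier layers. For it,
$\delta_J=\{(\rho^k_J)^{1/2}-(\check\rho^k_J)^{1/2}\}^2\le|\rho^k_J-\check\rho_J^k|$.
Lemma~\ref{mart}(b), summed over the $O(L)$ layers, gives
$E\lesssim\gamma+\sqrt{\gamma(E+\kappa)}$. Hence $E\lesssim\kappa$, and the strong
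bound gives
\begin{equation}\label{s2}
  \st{Z-G}\lesssim M^{\beta_1/2}\Delta .
\end{equation}

\smallskip\noindent{\it Step 3: from $G$ to $W$.}
The $\check\rho^k$ are adapted to the filtration of the Brownian motions $B^k_J$. By
L\'evy's theorem, after enlarging this filtration, we can write
$G_J=\int_0^\cdot(\check\Sigma^n_J)^{1/2}\,dB_J$, for independent Brownian motions
$B_J$, $J\in\jj$. Define $W_J:=\int_0^\cdot\bl_J^{1/2}\,dB_J$ for all $J$. For
$J\in\jj_M$, the martingale $G_J-W_J$ has
$\delta_J=\{(\check\Sigma_J^n)^{1/2}-\bl_J^{1/2}\}^2$.

By Lemma~\ref{poisson}, $c\,\ell_{J,t}(\widehat W^M_t)$ is centred normal, with
variance at most $Cc\gamma\bl_J(t)$. So \eqref{pred} gives
\[
  |\check\Sigma^n_J(t)-\bl_J(t)|\le y_1\bl_J(t)^{1/2}+y_2,\qquad
  \|y_1^2\|_p\lesssim c\gamma,\quad \|y_2\|_p\lesssim c(\kappa+\wk{G-W^M}),
\]
for non-negative random variables $y_1$ and $y_2$. Now
$(\sqrt a-\sqrt b)^2\le\min\{|a-b|,(a-b)^2/b\}$, so that
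$\delta_J(t)\le4y_1^2+2y_2$. As in Step~1, Lemma~\ref{mart}(b) first gives
$\wk{G-W^M}\lesssim\kappa$. Including the components $J\notin\jj_M$, for which
$\delta_J=\bl_J$, it then gives
\begin{equation}\label{s3}
  \st{G-W}\lesssim M^{\beta_1/2}\Delta .
\end{equation}

Finally, adjoin $X^N$ to the space of Steps 2 and 3, using its conditional law given
$(Z^1,\dots,Z^n)$ from Step~1. By \eqref{s1}--\eqref{s3}, the family
$D:=Z^*+(Z-G)+(G-W)$ has the required properties.

\smallskip
In case (I), use a single layer, with $\Sigma^1_J=\check\Sigma^1_J=\bl_J$. In
Step~1, \eqref{lip} gives $\delta_J\lesssim cN^{1/2}\le c\kappa$ directly. Step~2 is
just Lemma~\ref{one}, and in Step~3 we have $G=W^M$.
\end{proof}

\section{The final approximation}\label{final}

Take $Y_0=U_0^N$, and use the coupling of Proposition~\ref{couple}. By \eqref{tau},
\eqref{markov}, \eqref{grid} and \eqref{big}, we have
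$\stT\nm{\widetilde m_t-\widetilde W_t}\lesssim M^{\beta_1/2}\Delta$, except with
probability $\pi+O(1/N)$. Now subtract \eqref{Y} from \eqref{lin}, and use
\eqref{hat}. Since $\nm{\eta_s}\lesssim1$, it follows that
\begin{equation}\label{general}
  \stT\nm{U^N_t-Y_t}\lesssim N^{-1/2}M^{\beta_1/2}\Delta,
\end{equation}
except with probability $\pi+O(1/N)$. It remains to choose $M$ and $\kappa$. Put
\[
  \zeta_1:=\frac1{2(r_0+\beta_2+\beta_5)}\ <\
  \zeta_2:=\frac1{r_0+2(\beta_2+\beta_3+\beta_5)},
\]
\[
  b_1(\zeta):=\tfrac12\zeta(r_0-\beta_1-2\beta_3),\qquad
  b_2(\zeta):=\min\Bigl\{1,\ (1-\zeta r_0)\Bigl(\frac{r_0}{2\beta_3}-1\Bigr)\Bigr\},
\]
with $b_2(\zeta):=1$ if $\beta_3=0$ or if \eqref{nobig} holds. The exponents in
\eqref{exponents} are $b^*=b_1(\zeta_1)$ and $b^{**}=b_1(\zeta_2)$.

\begin{theorem}\label{main}
Suppose that the assumptions of Section~\ref{assumptions} hold, with
$r_0>\beta_1+2\beta_3$, and let $Y_0=U^N_0$. In each of the following cases, $U^N$ and
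$Y$ can be constructed on one probability space so as to satisfy the stated bound. The
constant $c_0$ is absolute.

{\rm(a)} Without further assumptions, except with probability $O(N^{-b_2(\zeta_1)})$,
\[
  \stT\nm{U_t^N-Y_t}=O\bigl(N^{-b^*}(\log N)^{c_0}\bigr).
\]

{\rm(b)} Suppose that the rates are smooth, that $\zeta_1\le\zeta\le\zeta_2$, and that
$\nm{x_0^N-x_0}\le C_0N^{-\zeta(r_0+\beta_2+\beta_5)}$. Then, except with probability
$O(N^{-b_2(\zeta)})$,
\[
  \stT\nm{U_t^N-Y_t}=O\bigl(N^{-b_1(\zeta)}(\log N)^{c_0}\bigr).
\]
In particular, if $x_0=x_0^N$, the exponent $b^{**}$ is attained.

{\rm(c)} Suppose that the rates are smooth, and that
$\nm{X_0^N-Nx_0}\le(\log N)^{C_0}$. Suppose also that, for some $\theta>0$,
\begin{equation}\label{exp}
  \sum_J\alpha_J(\xi)e^{\theta\nu(J)}\le C_0N
\end{equation}
for all $\xi=x_t$, $t\le T$, and, except with probability $O(1/N)$, for all $\xi=x_t^N$,
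$t\le T$. Then, except with probability $O(1/N)$,
\[
  \stT\nm{U_t^N-Y_t}=O\bigl(N^{-1/2}(\log N)^{C}\bigr).
\]
\end{theorem}

\begin{proof}
For (a), put $\zeta:=\zeta_1$. In both (a) and (b), take $M:=N^\zeta$ and
$\kappa:=NM^{-(r_0+\beta_2+\beta_5)}$. Then $VM^{r_0}=N$, and $\kappa\ge\gamma$ because
$\zeta\le\zeta_2$. For $\zeta=\zeta_1$, we have $\kappa=N^{1/2}$. So
Proposition~\ref{couple} applies, with $\GG=\{\Theta\le C_0\}$, and
$N^{-1/2}M^{\beta_1/2}\Delta=N^{-b_1(\zeta)}$.

If $\beta_3>0$, the total rate in $\GG$ of jumps with $\nu(J)^{\beta_3}>C_0\Delta$ is at
most $C_0N\Delta^{-r_0/\beta_3}=C_0V^{1-r_0/(2\beta_3)}$, where $V=N^{1-\zeta r_0}$. If
$\beta_3=0$, there are no such jumps. Under \eqref{nobig} they have probability $O(1/N)$,
by \eqref{pars}, since $M'=N^{1/r_0}$. Thus $\pi=O(N^{-b_2(\zeta)})$.

For (c), take $M:=4L/\theta$ and $\kappa:=\gamma+L^{C_0}$. Then \eqref{exp} implies that
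$N\sum_{J\notin\jj_M}\alpha_J(\xi)\nu(J)^{r_0}\le1/N$. This gives \eqref{good}, and shows
that all jumps belong to $\jj_M$, except with probability $O(1/N)$. So $\pi=O(1/N)$, and
\eqref{general} completes the proof.
\end{proof}

A different choice of $Y_0$ adds at most $C\nm{Y_0-U_0^N}$ to the error. By
Lemma~\ref{compare}, part (a) applies whenever Theorem~6.1 of [CL] does. Its exponent
$b^*$ is strictly larger than the exponents there. The same holds for the exceptional
probability, since $b_2(\zeta_1)\ge\min\{1,r_0/(4\beta_3)-1/2\}$.

Part (c) covers any model with finitely many types and transitions whose rates are
$C^2$ near the path. Indeed, by Lemma~\ref{LLN}, the rates may be altered outside $\BB$ so
as to be bounded. The rates are allowed to vanish on the path.

\head{Example}
In Arrigoni's model, take $\nu(j)=\mu(j)=j+1$, so that $\beta_1=\beta_3=1$ and
$\beta_2=2$. Suppose that $b_i\le\bar b$ and $d_i\le C(i+1)^{\beta_5}$, with $\beta_5=0$ or
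$1$; the latter includes logistic growth. Then $\beta_4=1+\beta_5$. Take $x_0=x_0^N$.

The process lives on $\{S_0=1\}$. Off this set, we divide the migration rates by
$S_0(\xi)$. Then \eqref{drift} holds with
$F^i(\xi)=g(\xi^{i-1}-\xi^i)\sum_jj\xi^j/S_0(\xi)$, where $\xi^{-1}:=0$, and with all the
linear terms in $A$. Conditions \eqref{A1}--\eqref{smooth} are immediate. The bound
\eqref{CLap} holds for every $r_1$, with $p(r_1)=2r_1$ [CL, Section~2], and
$\Theta\le CS_{r_1}$ for $r_1=r_0+1+\beta_5$. As in Lemma~\ref{compare}, \eqref{flux} and
\eqref{nobig} follow if $S_{2r_1}(x_0^N)$ is bounded.

One detail needs attention. A migration with $k=i$ has $J^i=-2$, and its exact rate is
smaller than $N\alpha_J$ by $gix^i$, since a migrant returning to its own patch changes
nothing. Include a bound on $S_2$ in the definition of $\GG$. The corrections, weighted by
$\nm J$, then have sum $O(1)$. They add $O(1)$ to $\eta$ in \eqref{lin} and to the left
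hand side of \eqref{lam}, and $O(1/N)$ to \eqref{mild}. None of our bounds is affected.

Theorem~\ref{main}(b) thus gives the exponent
\[
  b^{**}=\frac{r_0-3}{2(r_0+6+2\beta_5)},\qquad r_0>3,
\]
with exceptional probability $O(1/N)$. For logistic growth, [CL] needs $r_0>22$ to obtain
any positive exponent, whereas $b^{**}>1/4$ as soon as $r_0>14$.

Suppose now that $\sum_je^{\theta_0j}x_0^{N,j}$ is bounded for some $\theta_0>0$, as it is
if the initial patch sizes are bounded. Let $\theta_t>0$ solve
$\theta_t'=-\bar b(e^{\theta_t}-1)$. While $S_1(x^N)\le C_1$, each patch receives
immigrants at a bounded rate, and so $e^{-Ct}\sum_je^{\theta_tj}x_t^{N,j}$ is a
non-negative supermartingale. It therefore stays below $N$, except with probability
$O(1/N)$. By Lemma~\ref{LLN} and Fatou's lemma, the corresponding sum for $x_t$ is bounded.
Hence \eqref{exp} holds with $\theta=\theta_T/2$, and the error is
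$O(N^{-1/2}(\log N)^C)$. The power of $N$ is optimal, because $Y$ is continuous and the
jumps of $U^N$ have norm at least $N^{-1/2}$.

\section{Lower bounds}\label{sharp}

\begin{theorem}\label{lower}
Fix $0<\beta_1\le\beta_2$, $\beta_3,\beta_4,\beta_5\ge0$ and $r_0>\beta_1+2\beta_3$.

{\rm(a)} There are a model satisfying the assumptions of Section~\ref{assumptions}, with
$x_0^N=x_0=0$, and a constant $c'>0$, such that, for any couplings,
\[
  \pr\bigl[\nm{U_T^N-Y_T}\ge c'N^{-b^*}/\log N\bigr]\to1 .
\]
If $r_0\ge2$, the model also satisfies the moment assumptions of {\rm[CL]}.

{\rm(b)} There are a model with smooth rates and initial states $x_0=x_0^N$, satisfying the
assumptions of Section~\ref{assumptions} and \eqref{nobig} uniformly in $N$, and a constant
$c'>0$, such that, for any couplings,
\[
  \liminf_{N\to\infty}\pr\Bigl[\stT\nm{U_t^N-Y_t}\ge c'N^{-b^{**}}/\log N\Bigr]>0 .
\]
\end{theorem}

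The condition $r_0\ge2$ is only a normalization. Replacing $\nu$ by a power of itself
multiplies $r_0$ and all the $\beta_i$ by the same factor, and leaves $b^*$ and $b^{**}$
unchanged.

\begin{proof}
In both models $A=0$ and $\mu=\nu^{\beta_3}$. For each large $k$, there is a block of types
of size $v=2^k$. It contains $n_k:=\lceil v^{\beta_1}\rceil$ pairs $(j,j')$, one type $o_k$,
and $n_k$ auxiliary types. Fix an integer $d>\beta_2/\beta_1$, and choose
$l_k:=\lceil v^{\beta_2-\beta_1}\rceil$ distinct vectors $z$, each the sum of the unit vectors
of $d$ different auxiliary types of the block. These serve only to make
$n_kl_k\asymp v^{\beta_2}$ transitions distinct. Then \eqref{size} holds for the transitions
below.

\smallskip
(a) Add two types $0$ and $1$, of size $1$, with $\alpha_{e^{(0)}}=\alpha_{e^{(1)}}=1$. Put
\[
  a_k:=k^{-2}v^{-r_0-\beta_2},\qquad \phi_k(\xi):=\min\{a_k,v^{\beta_5}|\xi^0-\xi^1|\}.
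\]
For each pair $(j,j')$ and each $z$ in block $k$, the jumps $e^{(j)}+z$ and $e^{(j')}+z$ each
have rate $\phi_k$, and the jump $e^{(j)}+e^{(j')}+2z$ has rate $a_k-\phi_k$. The drift $F$ is
constant, $\Theta$ is bounded, and \eqref{lip} holds. If $r_0\ge2$, the moment assumptions of
[CL] hold with $r_1=p(r_1)=1$, since the sums involved are bounded.

On the deterministic path, $x^0_t=x^1_t$, so $\phi_k(x_t)=0$. Hence $x^j=x^{j'}$ and
$Y^j=Y^{j'}$ for every pair. Choose the least $k$ with $v^{r_0+\beta_2+\beta_5}\ge N^{1/2}$.
Then $\phi_k(x^N_t)=a_k$ whenever $N^{1/2}|x_t^{N,0}-x_t^{N,1}|\ge k^{-2}$. The process
$N^{1/2}(x^{N,0}-x^{N,1})$ converges to a Brownian motion, so this holds for at least half of
$[0,T]$, with probability tending to $1$.

Given the paths of types $0$ and $1$, the counts $X^{N,j}_T-X_T^{N,j'}$ are independent over the
pairs of block $k$. Each is the difference of two independent Poisson variables with mean
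$\Lambda:=Nl_k\int_0^T\phi_k(x_t^N)\,dt$. On the event above,
$\Lambda\asymp Nv^{-r_0-\beta_1}k^{-2}\to\infty$. With probability tending to $1$, at least half
of these counts therefore have modulus at least $\Lambda^{1/2}/2$. In that case
\[
  \nm{U_T^N-Y_T}\ge\tfrac14n_kv^{\beta_3}(\Lambda/N)^{1/2}
  \asymp k^{-1}v^{-(r_0-\beta_1-2\beta_3)/2}\asymp N^{-b^*}/\log N .
\]

\smallskip
(b) Let $\psi\colon\mathbb R_+\to[0,1]$ be smooth, with $\psi(u)\le u$, $\psi(u)=u$ for
$u\le1/2$, and $\psi(u)=1$ for $u\ge2$. In block $k$, put $s:=v^{-\beta_1-\beta_3}$. For the first
member $j$ of each pair and for each $z$, the two jumps $J=\pm(e^{(o_k)}+e^{(j)}+z)$ have the same
rate,
\[
  \alpha_J(\xi):=v^{\beta_3+\beta_5}s\prod_{i:\,J^i\ne0}\psi(\xi^i/s).
\]
Thus $F=0$ and $x_t=x_0$. With respect to the $\mu$-norm, the first and second derivatives of
$\alpha_J$ are of order $v^{\beta_5}$ and $v^{\beta_5+\beta_1}$. So \eqref{lip} and \eqref{smooth}
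hold.

Put $\Lambda:=n_kl_kv^{\beta_3+\beta_5}\asymp v^{\beta_2+\beta_3+\beta_5}$, and choose the largest
$k$ with $v^{r_0}\Lambda^2L^2\le N$. Start with $\lceil\Lambda\rceil$ individuals of type $o_k$,
with $\lceil3Ns\rceil$ of each other type in block $k$, and with all other blocks empty. As long as
type $o_k$ numbers at most $Ns/2$ and the others at least $2Ns$, the count of type $o_k$ is a
critical birth and death process with {\it per capita\/} rates $\Lambda$.

For such a process $Z$, started at $\lceil\Lambda\rceil$, the explicit generating function shows
that $\mathbf E(1+1/(2\Lambda T))^{Z_T}\le C$. By Doob's inequality, except with probability
$O(1/N)$, it stays below $\Lambda L^2$ on $[0,T]$ and makes $O(\Lambda^2L^2)$ jumps. Since
$Ns\ge v^{r_0-\beta_1-\beta_3}\Lambda^2L^2$ and $r_0>\beta_1+\beta_3$, the description above is then
valid throughout $[0,T]$. Also $\Theta(x_t^N)\le2v^{r_0}\Lambda^2L^2/N\le2$. This verifies
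\eqref{flux}, and \eqref{nobig} is clear.

Type $o_k$ dies out by time $T/2$ with probability tending to $e^{-2/T}$. On this event all jumps
cease, and $U_T^N=U^N_{T/2}$. However, the $Y^j$, for the $n_k$ first members of the pairs, are
independent Brownian motions with variance parameter of order $\Lambda^2/(n_kN)$. So, with
probability tending to $1$, $\nm{Y_T-Y_{T/2}}$ is at least of order
\[
  v^{\beta_3}n_k^{1/2}\Lambda N^{-1/2}\asymp L^{-1}v^{-(r_0-\beta_1-2\beta_3)/2}.
\]
Since $v\le CN^{\zeta_2}$, this proves (b).
\end{proof}

Setting $\phi_k\equiv0$ in the first model gives two further conclusions. The $Y_T^j$, for the first
members of the pairs, are then independent normal variables, with variances of order
$k^{-2}v^{-r_0-\beta_1}$ in block $k$. First, if $r_0=\beta_1+2\beta_3$, then $\nm{Y_T}=\infty$
almost surely, so the range of $r_0$ in Theorem~\ref{main} cannot be enlarged.

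Second, for larger $r_0$, take the last block in which $N^{1/2}Y_T^j$ has variance at least $1$.
With probability tending to $1$, a positive fraction of its values $Nx_T^j+N^{1/2}Y_T^j$ lie at
distance at least $1/4$ from the integers. So even with constant rates, and under the moment
assumptions of [CL], the exponent cannot exceed $(r_0-\beta_1-2\beta_3)/\{2(r_0+\beta_1)\}<1/2$.

The model in Theorem~\ref{lower}(b) satisfies \eqref{flux}, but not the stronger moment assumptions
of [CL]. For smooth rates under those assumptions, the best exponent therefore lies between $b^{**}$
and the bound just given, and we have not determined it. Nor have we determined the best powers of
$\log N$.

\end{document}
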